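\documentclass[oneside,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[paper=a4paper,margin=2.8cm]{geometry}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Hd}{\mathcal{H}_{\mathbf d}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\jac}{Jac}
\DeclareMathOperator{\SPer}{SPer}
\DeclareMathOperator{\Trace}{Trace}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Eig}{Eig}

\theoremstyle{plain}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[pro]{Example}
\numberwithin{equation}{section}

\title{Multiplier rigidity for H\'enon maps by counting islands}
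\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cantat and Dujardin proved that the trace spectrum of a complex H\'enon map, or
the list of its unstable multipliers, leaves only finitely many possibilities
for the map. They obtained the same result for compositions of H\'enon maps
with prescribed multi-Jacobian. We give a short proof, which also removes the
condition on the multi-Jacobian. The main step is to show that the Lyapunov
exponent of the equilibrium measure is comparable to the logarithm of the size
of the coefficients. It is carried out on a single complex line, using
Rouch\'e's theorem and the Riemann--Hurwitz formula.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview of the problem}
How much of a holomorphic dynamical system can be recovered from the
eigenvalues at its periodic points? For rational maps of the sphere,
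McMullen~\cite{mcm} showed that, flexible Latt\`es maps aside, these numbers
leave finitely many conjugacy classes. For polynomials in one variable,
Huguin~\cite{huguin} proved that periods $1$ and $2$ already suffice. For
polynomial automorphisms of $\C^2$, the question goes back to Friedland and
Milnor~\cite{fm}, who treated H\'enon maps of degree $2$ and $3$. The analogue
of McMullen's theorem was established by Cantat and Dujardin~\cite{cd}.

The purpose of this note is to prove the main theorems of~\cite{cd} by a
shorter and more elementary argument. No result of~\cite{cd} is used.

\subsection{Normal forms}
Fix $k\geq 1$ and a \emph{multidegree} $\mathbf d=(d_k,\ldots,d_1)$ with all
$d_i\geq 2$, and put $d=d_1\cdots d_k$. Let $\Hd$ be the affine variety of
compositions
\[
f=h_k\circ\cdots\circ h_1,\qquad h_i(x,y)=(a_iy+p_i(x),x),\qquad
p_i(x)=x^{d_i}+\sum_{m=0}^{d_i-2}p_{i,m}x^m,
\]
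with coordinates $a_i\in\C^*$ and $p_{i,m}\in\C$. Thus each $p_i$ is monic and
centered. H\'enon maps correspond to $k=1$. The tuple $(a_k,\ldots,a_1)$ is the
\emph{multi-Jacobian} of $f$, and $\abs{\jac f}=\abs{a_1\cdots a_k}$. By~\cite{fm},
every \emph{loxodromic} automorphism, that is, every polynomial automorphism of
$\C^2$ of dynamical degree $d\geq 2$, is conjugate to an element of some $\Hd$
with $d_1\cdots d_k=d$. We measure the size of $f\in\Hd$ by
\[
\norm{f}=\max_{i,m}\set{2,\ \abs{a_i},\ \abs{p_{i,m}}}.
\]

\subsection{Multiplier rigidity}\label{subs:spectra}
Let $\SPer_n(f)$ be the set of saddle points of exact period $n$. For
$z\in\SPer_n(f)$, let $\lambda^u(z)$ be the eigenvalue of $Df^n_z$ of modulus
$>1$. Following~\cite[\S 3.2]{cd}, the \emph{unstable multiplier spectrum} of
$f$ is the sequence of multisets $\set{\lambda^u(z)\,;\,z\in\SPer_n(f)}$,
$n\geq1$. The \emph{trace spectrum} is the sequence of multisets $\Trace_n(f)$
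formed by the numbers $\tr Df^n_z$ at the points of formal period $n$. These
points are the limits, counted with multiplicity, of the points of exact period
$n$ of generic maps tending to $f$. (The proof works equally well with exact
periods.)

\begin{mthm}\label{thm:A}
Let $f_0\in\Hd$. Only finitely many $f\in\Hd$ have the same trace spectrum as
$f_0$, and only finitely many have the same unstable multiplier spectrum.
Consequently, either spectrum determines the conjugacy class of a loxodromic
automorphism, and in particular of a H\'enon map, up to finitely many choices.
\end{mthm}

Let $\mu_f$ denote the equilibrium measure of $f$, and $J^*_f$ its support.

\begin{mthm}\label{thm:B}
Let $f_0\in\Hd$. Only finitely many $f\in\Hd$ are conjugate to $f_0$ by a $C^1$
diffeomorphism defined on a neighborhood of $J^*_{f_0}$.
\end{mthm}

These statements are proved in~\cite{cd} for $k=1$, and for $k\geq 2$ when the
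multi-Jacobian of $f$ is prescribed; see~\cite[\S 1.3]{cd}.

\subsection{Stable algebraic families}
An \emph{algebraic family} is a morphism $\tau\mapsto f_\tau$ from an algebraic
variety $\Lambda$ to $\Hd$. We call it \emph{stable} if there are
$\tau_0\in\Lambda$ and sets $P_n\subset\SPer_n(f_{\tau_0})$, with
$\limsup d^{-n}\#P_n>0$, whose points can be continued as saddles along every
path in $\Lambda$ starting at $\tau_0$. This is the notion adopted
in~\cite[\S 2.2]{cd}, where it is called type~(III).

\begin{mthm}\label{thm:C}
A stable irreducible algebraic family in $\Hd$ is constant.
\end{mthm}

Here too, the multi-Jacobian is kept fixed in~\cite{cd} when $k\geq 2$.

\subsection{Divergence of Lyapunov exponents}
All three theorems come from an estimate for the upper Lyapunov exponent
$\chi^+(f)$ of $\mu_f$.

\begin{mthm}\label{thm:D}
There is a constant $C>0$, depending only on $\mathbf d$, such that
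\[
C^{-1}\log\norm{f}\leq\chi^+(f)\leq C\log\norm{f}
\quad\text{for every } f\in\Hd .
\]
\end{mthm}

In~\cite[\S 1.5]{cd}, the multi-Jacobian is fixed and $\chi^+(f)$ is compared,
when $M(f)\geq1$, with the largest escape rate $M(f)=\max_i M(p_i)$ of a
critical point of one of the $p_i$. That statement follows from
Theorem~\ref{thm:D} and the classical estimate
$M(p_i)=\log^+\max_m\abs{p_{i,m}}^{1/(d_i-m)}+O(1)$ of~\cite[\S 3]{bh}.
Whether it suffices to fix the Jacobian is left open in~\cite[\S 1.5]{cd};
Theorem~\ref{thm:D} shows that it does. We do not recover the finer constants
obtained in~\cite[\S 6]{cd} when the $a_i$ are not too large.

The idea is easiest to see for a H\'enon map $(ay+p(x),x)$ with $a$ fixed and
$p$ large. Let $X_n(t)$ be the first coordinate of $f^n(t,0)$, and let $r$ be
the size of the largest root of $p$. Since $p$ is centered, its roots form at
least two groups at scale $r$. Enclose two of the groups in disjoint disks.
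Under \emph{any} polynomial of degree $d^n$, the preimage of two disjoint disks
has more than $d^n$ components, or \emph{islands}. For the polynomial $X_n$,
the boundary of each island escapes at the next step. This forces $X_N$, for
$N$ larger than $n$, to have at least $d^n$ critical points with escape rate
$\gtrsim d^{-n}\log r$. So each $n$ contributes $\gtrsim\log r$ to the mean of
$\log\abs{X_N'}$, and $\chi^+(f)\gtrsim\log r$.

This count takes the place of the B\"ottcher coordinates, crossed mappings,
solenoidal components and laminar decomposition of the Green current used
in~\cite{cd}, and of the Bedford--Smillie formula~\cite{bs5}. The passage to
rigidity is also shorter. We embed an isospectral set in a bounded algebraic
set directly, so the stability theory of~\cite{dl} is not needed.

Several ideas are borrowed. Proving that an isospectral set is algebraic and
cannot go to infinity is McMullen's strategy, and using $\chi^+$ for this
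purpose is the plan of~\cite{cd}. The count of islands is a classical
consequence of the Riemann--Hurwitz formula. A two-islands lemma, credited to
Buff, is used by Huguin~\cite{huguin} for degenerating polynomials, and
Riemann--Hurwitz is applied to unstable critical points in~\cite{duj,cd}.
Proposition~\ref{pro:slice} is the computation behind the Manning--Przytycki
formula~\cite{man,prz}, done on a slice in the spirit of~\cite{bs3,bs5}. Our
rescaling is a version of the anti-integrable limit of~\cite{aa}, and
Lemma~\ref{lem:roots} is the usual uniqueness argument for approximate roots of
polynomials.

\subsection{Logical structure}
Section~\ref{sec:dyn} lists the dynamical results that we quote.
Section~\ref{sec:spectra} derives Theorems~\ref{thm:A}, \ref{thm:B}
and~\ref{thm:C} from Theorem~\ref{thm:D}. The latter is proved in
Sections~\ref{sec:prelim} and~\ref{sec:lyap}, which do not depend on
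Section~\ref{sec:spectra}.

\section{Dynamics of loxodromic automorphisms}\label{sec:dyn}

Fix $f\in\Hd$, write $\mu=\mu_f$, and normalize $dd^c$ by
$dd^c\log\abs{t}=\delta_0$. Put $\phi_n(z)=\frac1n\log\norm{Df^n_z}$, and
$\chi^u(z)=\frac1n\log\abs{\lambda^u(z)}$ for $z\in\SPer_n(f)$. We use the
following standard facts.

\begin{enumerate}[(a)]
\item \cite{bs1,fs} The functions $G^\pm=\lim d^{-n}\log^+\norm{f^{\pm n}}$ are
continuous, plurisubharmonic, and pluriharmonic where they are positive. With
$T^\pm=dd^cG^\pm$, the measure $\mu=T^+\wedge T^-$ is an invariant probability
measure. It is carried by the compact set $K$ of points with bounded orbit.
\item \cite{bs1} If $L$ is an algebraic curve, the currents $d^{-n}[f^n(L)]$
converge to a constant multiple of $T^-$.
\item \cite{bs3} The measure $\mu$ is ergodic, and
$\chi^+(f)=\lim_n\int\phi_n\,d\mu$.
\item \cite[Theorems 1 and 2, Corollary 3]{bls2} As $n\to\infty$, we have
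$\#\SPer_n(f)\sim d^n$ and
\[
d^{-n}\sum_{z\in\SPer_n(f)}\delta_z\longrightarrow\mu,\qquad
d^{-n}\sum_{z\in\SPer_n(f)}\chi^u(z)\longrightarrow\chi^+(f).
\]
\item \cite{bls} Every saddle point belongs to $J^*_f$. (This is needed only for
Theorem~\ref{thm:B}.)
\end{enumerate}

The chain rule gives, for all $s,m\geq1$,
\begin{equation}\label{eq:subadd}
\phi_{sm}\leq\frac1s\sum_{j=0}^{s-1}\phi_m\circ f^{jm}.
\end{equation}
The next lemma is a weak form of an equidistribution theorem of~\cite{cd0}. We
deduce it from~(d).

\begin{lem}\label{lem:density}
Let $\kappa\in\R$ and $A_n=\set{z\in\SPer_n(f)\,;\,\chi^u(z)\leq\kappa}$. If
$\limsup d^{-n}\#A_n>0$, then $\chi^+(f)\leq\kappa$.
\end{lem}

\begin{proof}
Put $\sigma_n=d^{-n}\sum_{z\in\SPer_n(f)\setminus A_n}\delta_z$, which is an
invariant measure on $K$. Along a subsequence, $d^{-n}\#A_n\to\alpha>0$ and
$\sigma_n\to\sigma$. By~(d), the invariant measure $\sigma$ has mass $1-\alpha$
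and satisfies $\sigma\leq\mu$. So $\sigma=(1-\alpha)\mu$ by ergodicity.

On $\SPer_n(f)$ we have $\chi^u\leq\phi_{nm}$ for every $m$, so
\eqref{eq:subadd} gives $\int\chi^u\,d\sigma_n\leq\int\phi_m\,d\sigma_n$. The
last limit in~(d) then yields
$\chi^+(f)\leq\alpha\kappa+(1-\alpha)\int\phi_m\,d\mu$. Letting $m\to\infty$,
we get $\alpha\chi^+(f)\leq\alpha\kappa$.
\end{proof}

\section{Periodic points and multiplier spectra}\label{sec:spectra}

\subsection{A finiteness criterion}
From now on, $d_i$, $a_i$ and $p_i$ are extended to $k$-periodic sequences.
Orbits of $f$ are then described by the recurrence
\begin{equation}\label{eq:rec}
x_{i+1}=p_i(x_i)+a_ix_{i-1},\qquad f^n(x_1,x_0)=(x_{nk+1},x_{nk}).
\end{equation}
The map $f^n$ has $d^n$ fixed points counted with multiplicity~\cite{fm}. Let
$\Tr_n(f)$ be the multiset of the $d^n$ traces of $Df^n$ at these points, and
$\Eig_n(f)$ the multiset of the $2d^n$ eigenvalues.

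The monic polynomials whose roots are $\Tr_n(f)$ and $\Eig_n(f)$ have
coefficients which are regular functions on $\Hd$. Indeed, the fixed points of
$f^n$ are defined by the equations~\eqref{eq:rec} with $i\in\Z/nk\Z$. Their
leading terms are the pairwise coprime monomials $x_i^{d_i}$. So they define an
algebra which is free over $\C[\Hd]$, with basis the monomials
$\prod x_i^{m_i}$, $0\leq m_i<d_i$. The two polynomials, in the variable $\xi$,
are the determinants of multiplication by $\xi-\tr Df^n$ and by
$\det(\xi I-Df^n)$ on this algebra.

\begin{pro}\label{pro:finite}
Let $\kappa\geq0$. For $n\geq1$, let $S_n$ be a finite subset of
$\set{\abs{s}\leq e^{n\kappa}}$ and let $m_n\geq0$ be an integer. Assume that
$\limsup d^{-n}m_n>0$. Then the set
\[
Z=\set{f\in\Hd\,;\ \text{for every $n$, at least $m_n$ elements of $\Tr_n(f)$
lie in $S_n$}}
\]
is finite. The same holds with $\Eig_n$ in place of $\Tr_n$, provided
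$\abs{s}>1$ for all $n$ and all $s\in S_n$.
\end{pro}

\begin{proof}
The $n$-th condition says that the polynomial considered above is divisible by
one of the finitely many monic polynomials of degree $m_n$ with roots in $S_n$.
Hence $Z$ is an algebraic subset of $\Hd$.

Let $f\in Z$. At least $m_n/2$ fixed points of $f^n$, counted with
multiplicity, contribute an element of $S_n$. Saddles are simple fixed points,
and by~(d) all but $o(d^n)$ of the fixed points of $f^n$ are in $\SPer_n(f)$.
If $z\in\SPer_n(f)$ contributes $s\in S_n$, then
$\abs{\lambda^u(z)}\leq\abs{s}+1$ in the case of traces, and $\lambda^u(z)=s$
in the case of eigenvalues. In both cases $\chi^u(z)\leq\kappa+\log2$.
Lemma~\ref{lem:density} gives $\chi^+(f)\leq\kappa+\log 2$.

By Theorem~\ref{thm:D}, every coordinate function of $\Hd$ is therefore bounded
on $Z$. Its image is a bounded constructible subset of $\C$, hence is finite.
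So $Z$ is finite.
\end{proof}

\subsection{From Theorem~\ref{thm:D} to rigidity}
The periodic points of a given map $f_0$ lie in a compact set. So there is
$\kappa\geq0$ such that all elements of $\Tr_n(f_0)$ and $\Eig_n(f_0)$ have
modulus at most $e^{n\kappa}$. This provides the bound on $S_n$ in each of the
proofs below.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $m_n=\#\SPer_n(f_0)\sim d^n$. If $f$ has the same trace spectrum as $f_0$,
then $\Tr_n(f)$ contains $\Trace_n(f)=\Trace_n(f_0)$, which contains the $m_n$
traces of $Df_0^n$ on $\SPer_n(f_0)$. Apply Proposition~\ref{pro:finite}, with
$S_n$ the set of these traces. If $f$ has the same unstable multiplier spectrum
as $f_0$, apply it to $\Eig_n$, with $S_n=\lambda^u(\SPer_n(f_0))$.

Finally, the $n$-th term of either spectrum has $(1+o(1))d^n$ elements. So the
spectrum determines $d$, which leaves finitely many multidegrees.
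\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By~(e), the conjugacy sends $\SPer_n(f_0)$ injectively into the set of fixed
points of $f^n$. At corresponding points, $Df_0^n$ and $Df^n$ are conjugate as
$\R$-linear maps. So $\lambda^u(z)$ or $\overline{\lambda^u(z)}$ is an
eigenvalue of $Df^n$ at the image of $z$. Apply Proposition~\ref{pro:finite}
with $m_n=\#\SPer_n(f_0)$, and with $S_n$ the union of
$\lambda^u(\SPer_n(f_0))$ and its complex conjugate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\tau_1\in\Lambda$. Choose a smooth connected algebraic curve $\Gamma$ and
a morphism $\Gamma\to\Lambda$ whose image contains $\tau_0$ and $\tau_1$.
Continuing a point of $P_n$ along paths in $\Gamma$ turns $1/\lambda^u$ into a
multivalued holomorphic function on $\Gamma$, bounded by $1$, with at most $d^n$
branches. The symmetric functions of the branches are bounded and holomorphic
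on a compact Riemann surface minus finitely many points, so they are constant.
Hence $\lambda^u$ is constant.

Since saddles are simple, distinct points of $P_n$ remain distinct along a
given path. Thus at least $m_n=\#P_n$ elements of $\Eig_n(f_{\tau_1})$ lie in
$S_n=\lambda^u(P_n)$. By Proposition~\ref{pro:finite}, the image of $\Lambda$
is finite. It is connected, so it is a point.
\end{proof}

\section{Preliminaries for Theorem~\ref{thm:D}}\label{sec:prelim}

\subsection{Two lemmas on polynomials}
Critical points are always counted with multiplicity.

\begin{lem}\label{lem:islands}
Let $P\in\C[t]$ be non-constant.
\begin{enumerate}[\rm(1)]
\item If $\Delta$ is an open disk, $P$ maps each component of $P^{-1}(\Delta)$
onto $\Delta$. The number of these components is one more than the number of
critical points $\omega$ with $P(\omega)\notin\Delta$.
\item If $\Delta_1,\Delta_2$ are disjoint open disks, then
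$P^{-1}(\Delta_1\cup\Delta_2)$ has more than $\deg P$ components.
\end{enumerate}
\end{lem}

\begin{proof}
Each component $W$ of $P^{-1}(\Delta)$ is simply connected by the maximum
principle, and $P\colon W\to\Delta$ is proper. If this map has degree $e$, it
has $e-1$ critical points, by the Riemann--Hurwitz formula. So the number of
components is $\deg P$ minus the number of critical points in $P^{-1}(\Delta)$.
Since $P$ has $\deg P-1$ critical points, (1) follows. Every critical value
lies outside $\Delta_1$ or outside $\Delta_2$, so (1) gives at least
$2+(\deg P-1)$ components in~(2).
\end{proof}

\begin{lem}\label{lem:roots}
Let $q$ be monic and centered of degree $e\geq2$. Let $U$ be a non-constant
polynomial, and $V$ a polynomial such that $V=0$ or $0<\deg V<\deg U$. Then
$q(U)+V$ has at least two distinct roots, unless $q(u)=u^e$ and $V=0$.
\end{lem}

\begin{proof}
Exclude the last case and put $H=(q(U)-U^e)+V$. If $q(U)-U^e\neq0$, its degree
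is a multiple of $\deg U$ and is at most $(e-2)\deg U$. So it cannot cancel
with $V$, and we get $H\neq0$ and $\deg H<(e-1)\deg U$.

If $q(U)+V$ had only one root, it would equal $Y^e$ for a polynomial $Y$ with
$\deg Y=\deg U$. Then $H=\prod_{\zeta^e=1}(Y-\zeta U)$. No factor is zero, and
at most one has degree less than $\deg U$. So $\deg H\geq(e-1)\deg U$, a
contradiction.
\end{proof}

\subsection{Rescaling}
Let $f\in\Hd$. There is a unique $k$-periodic sequence of positive numbers
$r_i$ such that
\begin{equation}\label{eq:scales}
r_i=\max\set{r_{i+1}^{1/d_i},\ (\abs{a_i}r_{i-1})^{1/d_i},\
\max_m\abs{p_{i,m}}^{1/(d_i-m)}}.
\end{equation}
Indeed, in the variables $\log r_i$, the right-hand side is a
$\frac12$-Lipschitz self-map of $\R^k$ for the sup norm. Put $r=r_1$. We have
\begin{equation}\label{eq:compare}
1\leq r_i\leq\norm{f}\leq\max(2,r^d).
\end{equation}
To see this, iterate $r_{i+1}\leq r_i^{d_i}$. This gives
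$r_i=r_{i+k}\leq r_i^d$, so $r_i\geq1$. It also gives
$\abs{a_i},\abs{p_{i,m}}\leq r_i^{d_i}\leq r^d$ for $1\leq i\leq k$. Finally, by
\eqref{eq:scales}, $R=\max r_i$ satisfies $R\leq(\norm{f}R)^{1/2}$.

In the variables $u_i=x_i/r_i$, the recurrence~\eqref{eq:rec} becomes
\begin{equation}\label{eq:rescaled}
b_iu_{i+1}=q_i(u_i)+c_iu_{i-1},
\end{equation}
where $b_i=r_{i+1}r_i^{-d_i}$, $c_i=a_ir_{i-1}r_i^{-d_i}$, and
$q_i(u)=r_i^{-d_i}p_i(r_iu)=u^{d_i}+\sum_{m\leq d_i-2}q_{i,m}u^m$.
Equation~\eqref{eq:scales} says exactly that
\begin{equation}\label{eq:normal}
\max\set{b_i,\ \abs{c_i},\ \max_m\abs{q_{i,m}}}=1\quad\text{for every } i.
\end{equation}
Moreover,
\begin{equation}\label{eq:products}
\prod_{i=1}^kb_i=\prod_{i=1}^kr_i^{1-d_i}\leq\frac1r,\qquad
\prod_{i=1}^k\abs{c_i}=\abs{\jac f}\prod_{i=1}^kb_i\leq\frac{\abs{\jac f}}{r}.
\end{equation}

\subsection{The orbit of a line}
Start~\eqref{eq:rec} from $x_0=0$ and $x_1=t$. For $i\geq1$, $x_i$ is then a
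monic polynomial in $t$ of degree $D_i=d_1\cdots d_{i-1}$. We also view
$u_i=x_i/r_i$ as a polynomial in $t$, and set
\[
E_i=\set{t\in\C\,;\,\abs{u_i(t)}<4}.
\]

\begin{lem}\label{lem:escape}
Let $1\leq i\leq m$.
\begin{enumerate}[\rm(1)]
\item $\abs{u_{i-1}}\leq\max(4,\abs{u_i})$ on $\C$, and $E_{i+1}\subset E_i$.
\item Outside $E_i$, we have
$\abs{\frac{D_i}{D_m}\log\abs{x_m}-\log\abs{x_i}}\leq\log2$.
\item Every component of $E_i$ contains a zero of $x_m$. In particular, the
number of components of $E_i$ is non-decreasing in $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\abs{u_i}\geq\max(4,\abs{u_{i-1}})$ at some point. By
\eqref{eq:rescaled} and~\eqref{eq:normal},
\[
\big\vert b_iu_{i+1}-u_i^{d_i}\big\vert
\leq\sum_{j=0}^{d_i-2}\abs{u_i}^j+\abs{u_i}
\leq\Big(\frac1{12}+\frac14\Big)\abs{u_i}^{d_i}.
\]
Since $b_i\leq1$, it follows that
\begin{equation}\label{eq:step}
\big\vert x_{i+1}-x_i^{d_i}\big\vert\leq\tfrac12\abs{x_i}^{d_i}
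\qquad\text{and}\qquad\abs{u_{i+1}}\geq2\abs{u_i}.
\end{equation}
As $u_0=0$, our supposition holds at the first index for which
$\abs{u_i}\geq4$. By~\eqref{eq:step}, it then holds at all later indices. So
\eqref{eq:step} is valid everywhere outside $E_i$, and (1) follows.

Outside $E_i$ we get
$\abs{D_{j+1}^{-1}\log\abs{x_{j+1}}-D_j^{-1}\log\abs{x_j}}\leq D_{j+1}^{-1}\log2$
for all $j\geq i$. Summing over $j$ and using $D_{j+1}\geq2D_j$ proves~(2).

Let $W$ be a component of $E_i$. It contains a zero of $x_i$ by
Lemma~\ref{lem:islands}, and \eqref{eq:step} holds on $\partial W$. By
Rouch\'e's theorem, $W$ contains a zero of $x_{i+1}$. Since
$E_{i+1}\subset E_i$, it contains the whole component of $E_{i+1}$ through that
zero. Assertion~(3) follows by induction.
\end{proof}

For the iterates of $f$ itself, we write
\[
X_n=x_{nk+1},\qquad \Omega_n=E_{nk+1}=\set{\abs{X_n}<4r},\qquad g(t)=G^+(t,0).
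\]
Thus $X_n(t)$ is the first coordinate of $f^n(t,0)$, and it is monic of degree
$d^n$. Lemma~\ref{lem:escape}(1) shows that $g=\lim d^{-n}\log^+\abs{X_n}$. So
Lemma~\ref{lem:escape}(2) gives
\begin{equation}\label{eq:green}
\big\vert d^ng-\log\abs{X_n}\big\vert\leq\log2\quad\text{outside }\Omega_n.
\end{equation}

\section{Divergence of Lyapunov exponents}\label{sec:lyap}

\subsection{Counting islands}

\begin{pro}\label{pro:count}
There is $r_*>1$, depending only on $\mathbf d$, with the following property.
If $r\geq r_*$ and $\abs{\jac f}\leq\sqrt r$, then $\Omega_{n+2}$ has more than
$d^n$ components, for every $n\geq0$.
\end{pro}

\begin{proof}
Otherwise there is a sequence of counterexamples $f$ with $r\to\infty$ and
$\abs{\jac f}\leq\sqrt r$. By~\eqref{eq:normal}, we may assume that $b_i$,
$c_i$, $q_i$ converge to limits $\bar b_i$, $\bar c_i$, $\bar q_i$, which again
satisfy~\eqref{eq:normal}. Both products in~\eqref{eq:products} tend to $0$. So
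we can choose $j\in\set{1,\ldots,k}$ with $\bar c_j=0$, and let $\ell$ be the
first index $\geq j$ with $\bar b_\ell=0$. Note that $\ell<j+k$.

\smallskip
\noindent\textbf{Step 1.} A limit polynomial with two roots.

Run the recurrence~\eqref{eq:rescaled} from $j$ to $\ell$ with free initial
values. That is, define polynomials in $(u,v)$ by $U_{j-1}=v$, $U_j=u$ and
\[
b_iU_{i+1}=q_i(U_i)+c_iU_{i-1}\quad(j\leq i<\ell),\qquad
Q=q_\ell(U_\ell)+c_\ell U_{\ell-1}.
\]
Since $\bar b_i\neq0$ for $j\leq i<\ell$, these polynomials converge to limits
$\bar U_i$ and $\bar Q$. Since $\bar c_j=0$, the polynomials
$\bar U_j,\ldots,\bar U_\ell$ and $\bar Q$ depend only on $u$, and
$\deg\bar U_i=d_j\cdots d_{i-1}$ for $j\leq i\leq\ell$.

Apply Lemma~\ref{lem:roots} with $q=\bar q_\ell$, $U=\bar U_\ell$ and
$V=\bar c_\ell\bar U_{\ell-1}$ (so $V=0$ if $\ell=j$). Because $\bar b_\ell=0$,
the normalization~\eqref{eq:normal} forces $\bar c_\ell\neq0$ or
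$\bar q_\ell(u)\neq u^{d_\ell}$. Hence $\bar Q$ has at least two distinct roots.

\smallskip
\noindent\textbf{Step 2.} The islands.

Choose disjoint open disks $\Delta_1$, $\Delta_2$, each containing a root of
$\bar Q$, and $\eta>0$ such that $\abs{\bar Q}\geq\eta$ on their boundaries.
Let $\rho\geq4$ be such that both disks lie in $\set{\abs{u}\leq\rho}$. For $f$
far enough in the sequence,
\[
b_\ell\leq\eta/8\qquad\text{and}\qquad
\abs{Q(u,v)-\bar Q(u)}<\eta/2\ \text{ for }\abs{u},\abs{v}\leq\rho.
\]
Fix such an $f$ and any $n\geq0$. Put $i=j+nk$ and $m=\ell+nk+1$. By
periodicity, $b_\ell u_m=Q(u_i,u_{i-1})$.

Let $W$ be a component of $u_i^{-1}(\Delta_1\cup\Delta_2)$. On $\partial W$ we
have $u_i\in\partial\Delta_1\cup\partial\Delta_2$, and $\abs{u_{i-1}}\leq\rho$
by Lemma~\ref{lem:escape}(1). Therefore
\[
\abs{b_\ell u_m-\bar Q(u_i)}<\eta/2\leq\abs{\bar Q(u_i)}/2
\quad\text{on }\partial W.
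\]
It follows that $\abs{u_m}\geq\eta/(2b_\ell)\geq4$ on $\partial W$. Moreover,
$\bar Q(u_i)$ vanishes somewhere in $W$, because $u_i$ maps $W$ onto one of the
disks. By Rouch\'e's theorem, so does $u_m$. Thus $E_m$ meets $W$ but not
$\partial W$, so $W$ contains a component of $E_m$.

By Lemma~\ref{lem:islands}(2), there are more than $\deg u_i\geq d^n$ such sets
$W$. Since $m\leq(n+2)k$, Lemma~\ref{lem:escape}(3) shows that $\Omega_{n+2}$
has more than $d^n$ components. This holds for every $n$, so $f$ is not a
counterexample.
\end{proof}

\begin{eg}
For a single H\'enon map, $j=\ell=1$ and $\bar Q=\bar q_1$. Step~1 then only
says that a monic centered polynomial other than $u^d$ has two distinct roots.
The case $\ell>j$ serves to handle a diverging multi-Jacobian. For instance,
take $p_1=p_2=x^2$, $a_1=a$ and $a_2=1/a$ with $a\to+\infty$, a family singled
out in~\cite[\S 6.2]{cd} as escaping the method of that paper. Here
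$r_1=a^{2/3}$, $r_2=a^{1/3}$, $j=2$, $\ell=3$ and $\bar Q=u^4+u$.
\end{eg}

\subsection{From critical points to the exponent}

\begin{pro}\label{pro:slice}
For every $f\in\Hd$, the measure $\mu_f$ is carried by the bidisk
$B=\set{\abs{x}\leq4r_1,\ \abs{y}\leq4r_0}$, and
\[
\chi^+(f)\geq\log d+\liminf_{N\to\infty}\frac1N\sum_{X_N'(\omega)=0}g(\omega).
\]
\end{pro}

\begin{proof}
The function $g\geq0$ is subharmonic, and it is harmonic where it is positive.
By~\eqref{eq:green}, it vanishes only on $\bigcap_n\Omega_n$. Applying
\eqref{eq:green} with $n$ arbitrarily large, and recalling that $X_n$ is monic,
we get $g(t)=\log\abs{t}+o(1)$ at infinity. Hence $\nu=dd^cg$ is a probability
measure carried by $\bigcap_n\Omega_n$, and
$g(\omega)=\int\log\abs{t-\omega}\,d\nu(t)$ for all $\omega\in\C$. Since
$X_N'(t)=d^N\prod_\omega(t-\omega)$, we obtain
\begin{equation}\label{eq:mp}
\int\log\abs{X_N'}\,d\nu=N\log d+\sum_{X_N'(\omega)=0}g(\omega).
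\end{equation}

View $\nu=T^+\wedge[L]$ as a measure on the line $L=\set{y=0}$. The probability
measures $f^n_*\nu$ are carried by $B$, by Lemma~\ref{lem:escape}(1). From
$G^+\circ f^{-n}=d^{-n}G^+$ we get $f^n_*\nu=T^+\wedge d^{-n}[f^n(L)]$. By~(b)
and the continuity of $G^+$, these measures converge to a multiple of $\mu$.
Comparing masses, $f^n_*\nu\to\mu$. In particular, $\mu$ is carried by $B$.

Finally, $X_N'(t)$ is an entry of the matrix $Df^N_{(t,0)}$. For $N=sm$,
inequality~\eqref{eq:subadd} therefore gives
\[
\frac1N\int\log\abs{X_N'}\,d\nu\leq\int\phi_{sm}\,d\nu
\leq\frac1s\sum_{j=0}^{s-1}\int\phi_m\,d(f^{jm}_*\nu).
\]
The right-hand side tends to $\int\phi_m\,d\mu$ as $s\to\infty$. We conclude by
letting $m\to\infty$ and using~\eqref{eq:mp}.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:D}}
The entries of $Df$ are fixed polynomials in $x$, $y$ and the coefficients of
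$f$. On $B$, all these quantities have modulus at most $4\norm{f}$,
by~\eqref{eq:compare}. Since $\norm{f}\geq2$, we get the upper bound
$\chi^+(f)\leq\log\max_B\norm{Df}\leq C\log\norm{f}$.

For the lower bound, Proposition~\ref{pro:slice} gives $\chi^+(f)\geq\log d$ in
all cases. In view of~\eqref{eq:compare}, it is enough to prove that
\begin{equation}\label{eq:goal}
\chi^+(f)\geq d^{-3}\log r\quad\text{when } r\geq r_*.
\end{equation}
If $\abs{\jac f}>\sqrt r$, this follows from
$\norm{Df^n}^2\geq\abs{\jac f}^n$. So we may assume that
Proposition~\ref{pro:count} applies.

Let $2\leq n<N$ and $\rho_n=(2r)^{d^{N-n}}$. Outside $\Omega_n$ we have
$\abs{X_n}\geq4r$, hence $\abs{X_N}\geq\rho_n$ by Lemma~\ref{lem:escape}(2). So
the set $\set{\abs{X_N}<\rho_n}$ is contained in $\Omega_n$. It meets every
component of $\Omega_n$ by Lemma~\ref{lem:escape}(3), and thus it has more than
$d^{n-2}$ components. By Lemma~\ref{lem:islands}(1), at least $d^{n-2}$
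critical points $\omega$ of $X_N$ satisfy $\abs{X_N(\omega)}\geq\rho_n$. Since
$\rho_n\geq4r$, they lie outside $\Omega_N$, and~\eqref{eq:green} gives
\[
g(\omega)\geq d^{-N}(\log\rho_n-\log2)\geq d^{-n}\log r .
\]
Summing over the scales, we obtain
\begin{align*}
\sum_{X_N'(\omega)=0}g(\omega)
&=\int_0^\infty\#\set{\omega\,;\,X_N'(\omega)=0,\ g(\omega)\geq s}\,ds\\
&\geq\sum_{n=2}^{N-1}d^{n-2}\big(d^{-n}-d^{-n-1}\big)\log r
=(N-2)\,\frac{d-1}{d^3}\,\log r .
\end{align*}
Proposition~\ref{pro:slice} now yields~\eqref{eq:goal}, and Theorem~\ref{thm:D}
is proved. \qed

\end{document}
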